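\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\title[Matchings in multipartite hypergraphs of every order]{Exact codegree conditions for matchings in multipartite hypergraphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-partite $k$-uniform hypergraph with $n$ vertices in each class, whose minimum codegree into the $i$th class is at least $a_i$. Bowtell and Mycroft, completing work of Han, Zang and Zhao, proved that $H$ has a matching of size $\min\{n-1, \sum_i a_i\}$ when $n$ is sufficiently large in terms of $k$. We prove this for all $n$ and $k$, and show that $n-1$ can be replaced by $n$ whenever some $a_i$ exceeds $n/2$. Together with one boundary case, this determines exactly how large a matching is guaranteed for every choice of $k, n, a_1, \dots, a_k$. Our main tool is an eigenvalue inequality for intersecting families, applied to a random maximum matching. It also answers, apart from boundary cases, a question of Bowtell and Mycroft on rainbow matchings.
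\end{abstract}

\maketitle

\section{Introduction}

For bipartite graphs, the effect of minimum degree conditions on the size of a largest matching is completely described by the following well-known statement.

\begin{fact} \label{fact:graphs}
Let $0 \leq a_1, a_2 \leq n$ be integers. Among bipartite graphs with two classes of size~$n$, having minimum degree at least~$a_1$ on one class and at least~$a_2$ on the other, the smallest possible size of a maximum matching is $\min\{n, a_1+a_2\}$.
\end{fact}

In this paper we give an equally complete description for multipartite hypergraphs. We use the terminology of Bowtell and Mycroft~\cite{BM}. Given disjoint sets $V_1, \dots, V_k$, a subset of their union is \emph{crossing} if it meets each~$V_i$ at most once, and \emph{avoids}~$V_i$ if it does not meet~$V_i$. A \emph{$k$-partite $k$-graph}~$H$ with \emph{vertex classes} $V_1, \dots, V_k$ is given by a set~$E(H)$ of crossing $k$-tuples, called edges. A \emph{matching} is a collection of disjoint edges; it is \emph{perfect} if it leaves no vertex uncovered, and~$\nu(H)$ denotes the maximum size of a matching in~$H$. The \emph{neighbours} of a crossing $(k-1)$-tuple~$S$ are the vertices which complete it to an edge, and~$\deg(S)$ is their number. The least value of~$\deg(S)$ among crossing $(k-1)$-tuples avoiding~$V_i$ is the \emph{minimum codegree into~$V_i$}, written $\delta_{[k] \sm \{i\}}(H)$. Our main result is as follows.

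\begin{theorem} \label{thm:main}
Let $k \geq 3$, $n \geq 1$ and $n \geq a_1 \geq \dots \geq a_k \geq 0$ be integers. Consider all $k$-partite $k$-graphs~$H$ with vertex classes of size~$n$ such that $\delta_{[k] \sm \{i\}}(H) \geq a_i$ for each $i \in [k]$. The smallest value of~$\nu(H)$ among them is
$$\min\Big\{n, \sum_{i=1}^k a_i\Big\}$$
if either
\begin{enumerate}[(i)]
\item $a_1 > n/2$, or
\item $a_1 = \dots = a_k = n/2$ and $kn/2$ is even,
\end{enumerate}
and in every other case it is
$$\min\Big\{n-1, \sum_{i=1}^k a_i\Big\}.$$
\end{theorem}

For $k=2$ this formula reduces to Fact~\ref{fact:graphs}. The upper bounds in Theorem~\ref{thm:main} come from two standard constructions (see~\cite{AGS, HZZ, KO}).

\begin{example}[Divisibility barrier] \label{ex:div}
Choose $A_i \subseteq V_i$ for each~$i$ so that $A := \bigcup_i A_i$ has odd size, and take as edges the crossing $k$-tuples~$e$ with $|e \cap A|$ even. No matching covers~$A$, so $\nu(H) \leq n-1$, whilst $\delta_{[k] \sm \{i\}}(H) \geq \min\{|A_i|, n-|A_i|\}$.

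If neither~(i) nor~(ii) holds, then we can meet the codegree conditions in this way. Indeed, if $k \lfloor n/2 \rfloor$ is odd, give every~$A_i$ size $\lfloor n/2 \rfloor$. Otherwise $a_k < n/2$, and we may do the same but add one more vertex to~$A_k$.
\end{example}

\begin{example}[Space barrier] \label{ex:space}
Choose $A_i \subseteq V_i$ of size~$a_i$ for each~$i$, and take as edges the crossing $k$-tuples which meet $A := \bigcup_i A_i$. The codegree conditions hold, and since disjoint edges use distinct vertices of~$A$ we have $\nu(H) \leq \min\{n, \sum_i a_i\}$.
\end{example}

We next describe the lower bounds which were known, for~$H$ as in Theorem~\ref{thm:main}. Han, Zang and Zhao~\cite{HZZ} noted that an exchange argument of K\"uhn and Osthus~\cite{KO} gives $\nu(H) \geq \min\{n-k+2, \sum_i a_i\}$ for all~$n$. Using absorption, they replaced $n-k+2$ by~$n-1$ when $a_2 > \eps n$ and~$n$ is large in terms of~$k$ and~$\eps$. Bowtell and Mycroft then removed the assumption on~$a_2$.

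\begin{theorem}[Bowtell and Mycroft~\cite{BM}] \label{thm:BM}
Let~$H$ be as in Theorem~\ref{thm:main}, and suppose that~$n$ is sufficiently large in terms of~$k$. Then $\nu(H) \geq \min\{n-1, \sum_i a_i\}$. If also $a_2 + \dots + a_k \leq n/(1600k^4)$, then $\nu(H) \geq \min\{n, \sum_i a_i\}$.
\end{theorem}

Theorem~\ref{thm:main} strengthens this in two ways. It needs no relation between~$n$ and~$k$, and when $\sum_i a_i \geq n$ it gives a perfect matching throughout the range $a_1 > n/2$, whereas Theorem~\ref{thm:BM} gives one only for $a_1 \geq (1-1/(1600k^4))n$.

Both improvements hold under a weaker hypothesis of Ore type. For a crossing $k$-tuple $f$ define the \emph{degree sum}
$$s_H(f) := \sum_{u \in f} \deg_H(f \sm \{u\}),$$
and let~$\sigma(H)$ be the minimum of~$s_H(f)$ over crossing $k$-tuples~$f$ which are not edges (with $\sigma(H) = \infty$ if there are none). Clearly $\sigma(H) \geq \sum_i \delta_{[k] \sm \{i\}}(H)$.

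\begin{theorem} \label{thm:near}
Let $k \geq 3$ and $n \geq 1$. Every $k$-partite $k$-graph~$H$ with vertex classes of size~$n$ satisfies $\nu(H) \geq \min\{n-1, \sigma(H)\}$.
\end{theorem}

\begin{theorem} \label{thm:perfect}
Let $k \geq 3$ and $n \geq 1$, and let~$H$ be a $k$-partite $k$-graph with vertex classes of size~$n$. If $\sigma(H) \geq n$ and $\delta_{[k] \sm \{1\}}(H) > n/2$, then~$H$ has a perfect matching.
\end{theorem}

The next theorem deals with case~(ii). For~$n$ large in terms of~$k$ it is due to Lu, Wang and Yu~\cite{LWY2}; our contribution is a short proof which is valid for all~$n$.

\begin{theorem} \label{thm:half}
Let $k \geq 3$, let $n \geq 2$ be even, and let~$H$ be a $k$-partite $k$-graph with vertex classes of size~$n$ such that $\delta_{[k] \sm \{i\}}(H) \geq n/2$ for each $i \in [k]$. If~$H$ has no perfect matching, then~$kn/2$ is odd and~$H$ is the $k$-graph of Example~\ref{ex:div} with $|A_1| = \dots = |A_k| = n/2$.
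\end{theorem}

These three theorems and the two examples prove Theorem~\ref{thm:main}. Indeed, Theorem~\ref{thm:near} gives the required lower bound unless $\sum_i a_i \geq n$ and~(i) or~(ii) holds, and then Theorem~\ref{thm:perfect} or Theorem~\ref{thm:half} respectively gives a perfect matching.

\subsection{Wider context}

The study of codegree conditions for matchings in $k$-partite $k$-graphs goes back to K\"uhn and Osthus~\cite{KO}, who showed for large~$n$ that a perfect matching exists if all codegrees are at least $n/2 + \sqrt{2n \log n}$. Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} proved, for all~$n$, that it is enough to have $a_1 > n/2$ and $a_2 \geq n/2$. Theorem~\ref{thm:main} replaces their second condition by $a_2 + \dots + a_k \geq n - a_1$, which is necessary by Example~\ref{ex:space}. A theorem of Pikhurko~\cite{P} on degrees of complementary types of tuples yields a perfect matching when $a_1 + a_2 \geq n + C\sqrt{n \log n}$ for a suitable $C = C(k)$. None of these results, nor Theorem~\ref{thm:BM}, gives a perfect matching when, say, $k=3$ and $(a_1, a_2, a_3) = (3n/5, n/5, n/5)$. Whether~(ii) forces a perfect matching was raised as a question in~\cite{AGS}, and answered for large~$n$ in~\cite{LWY2}.

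Much smaller codegrees suffice if a few vertices may stay uncovered. For large~$n$, codegrees of at least~$n/k$ give a matching of size~$n-1$, as was shown independently by Lu, Wang and Yu~\cite{LWY1} and by Han, Zang and Zhao~\cite{HZZ}. The same contrast occurs for large $k$-graphs which need not be $k$-partite, where the codegree thresholds for perfect and near-perfect matchings were found by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} and by Han~\cite{Han} respectively. These proofs use absorption, and so say nothing when~$k$ is comparable to~$n$. Theorem~\ref{thm:main} does apply there. For instance, taking every~$a_i$ equal to~$1$ shows that each Latin hypercube of order~$n$ and dimension at least $\max\{2, n-2\}$ has a partial transversal of size~$n-1$.

The minimum vertex degree which forces a perfect matching in a large $k$-partite $k$-graph is now also known. This is due to Lo and Markstr\"om~\cite{LM} for $k=3$, to Lu, Wang and Yuan~\cite{LWYuan} for $k=4$, and to Han, Lu, Wang and Yuan~\cite{HLWY} for $k \geq 5$.

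\subsection{Main ideas} \label{sec:ideas}

The argument of K\"uhn and Osthus takes a maximum matching~$M$ and~$k$ disjoint uncovered $(k-1)$-tuples, one avoiding each class. All their neighbours are covered by~$M$, and no edge of~$M$ contains neighbours of two of them, so their degrees sum to at most~$|M|$. Close to a perfect matching there is no room for so many disjoint tuples. We use instead the~$k$ subsets of size $k-1$ of a single uncovered $k$-tuple~$f$. An edge of~$M$ may now contribute as much as~$k$ to~$s_H(f)$, but we show that its contribution is at most~$1$ \emph{on average}, if~$M$ and~$f$ are chosen uniformly at random.

To see why, delete an edge~$e$ from~$M$ and condition on the rest of~$M$. The edges which could replace~$e$ form an intersecting family, in which~$e$ is uniformly distributed. So we only need an inequality about intersecting families, and this follows from an eigenvalue calculation. The use of eigenvalues for such families goes back to Delsarte~\cite{D} and Lov\'asz~\cite{L}; for products of complete graphs see Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}. Our inequality bounds the number of pairs meeting in exactly one vertex in terms of the size of the family. The related problem of maximising the number of pairs with a given intersection size in an intersecting family of sets was studied by Huang~\cite{Hu}.

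\medskip \noindent {\bf Rainbow matchings.}
The averaging argument allows classes of different sizes, and so applies to rainbow matchings. A \emph{rainbow matching} for $k$-graphs $H_1, \dots, H_t$ is a set of disjoint edges taken from~$H_j$ with distinct indices~$j$.

\begin{theorem} \label{thm:rainbow}
Let $k \geq 2$, and let $H_1, \dots, H_t$ be $k$-partite $k$-graphs on the same vertex classes, each class having size at least~$n$. Suppose that $\delta_{[k] \sm \{i\}}(H_j) \geq a_i$ for all $i \in [k]$ and $j \in [t]$, and that every crossing $k$-tuple is an edge of~$H_j$ for at least~$m$ values of~$j$. Put $q := \sum_i a_i$. If $t \geq m+q$ and $n \geq m+q+2$, or if $t, n \geq m+q+1$, then there is a rainbow matching of size~$m+q$.
\end{theorem}

The key lemma of Bowtell and Mycroft~\cite{BM} reaches this conclusion when $m+q \leq t \leq (1+1/(200k))q$ and $n \geq \max\{1600k^4q, 100k^6\}$. They also obtained it for $t, n \geq m+q+k-1$, and suggested that it should be true much more widely. Theorem~\ref{thm:rainbow} confirms this; note that $t, n \geq m+q$ is trivially necessary.

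\medskip \noindent {\bf Outline proof of Theorem~\ref{thm:perfect}.}
As in~\cite{BM}, we split $V_2 \cup \dots \cup V_k$ into~$n$ crossing $(k-1)$-tuples and try to match these to~$V_1$ by Hall's theorem. We find a set $Z \subseteq V_1$ containing all violations of Hall's condition, and we hold fixed all but $|Z|+2$ of the tuples. Since the codegree into~$V_1$ exceeds~$n/2$, exchanging two vertices between tuples cannot move a violation very far. Consequently, if~$H$ has no perfect matching, then no rearrangement of the $|Z|+2$ free tuples allows us to cover~$Z$. The averaging argument then provides a matching which covers~$Z$ by borrowing just one vertex from a fixed tuple. This extends to a perfect matching except in one rigid situation, which we exclude by observing that it forces equality in the averaging argument.

\subsection{Notation}

We write $[k] := \{1, \dots, k\}$, and the parameters $a_i$ and~$m$ are always non-negative integers. If a crossing set~$f$ meets~$V_i$, then~$f_i$ denotes its vertex in~$V_i$, and for $u \in V_i$ we write $f[u] := (f \sm \{f_i\}) \cup \{u\}$. The union of a collection~$M$ of tuples is denoted by~$V(M)$. A $k$-graph is \emph{intersecting} if it has no two disjoint edges.

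The only result we use without proof is Hall's theorem~\cite{Hall}, in its defect form. This states that a bipartite graph with classes~$X$ and~$Y$ has a matching covering all but at most~$d$ vertices of~$X$ if and only if $|N(A)| \geq |A|-d$ for every $A \subseteq X$.

\section{Degree sums outside a random maximum matching} \label{sec:average}

The goal of this section is Lemma~\ref{lem:average}, from which Theorems~\ref{thm:near} and~\ref{thm:rainbow} follow at once. Call a sequence $(r_1, \dots, r_k)$ of positive integers \emph{admissible} if all its terms are at least~$2$, or if all but one of its terms are at least~$3$. In our applications~$r_i$ is the number of vertices of~$V_i$ missed by a maximum matching. Admissibility is used only through the following estimate.

\begin{proposition} \label{prop:numeric}
If $(r_1, \dots, r_k)$ is admissible and $S \subseteq [k]$ has odd size, then
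$$\sum_{i \in S} (r_i+1) - 1 \leq \prod_{i \in S} r_i.$$
\end{proposition}

\begin{proof}
For $|S|=1$ we have equality. For $|S|=3$, note that $(x+y+z+2)/(xyz)$ is decreasing in each of the positive variables $x,y,z$, and equals~$1$ at both $(2,2,2)$ and $(1,3,3)$. For larger~$S$, start from the three smallest terms and add the others one at a time. Each added term~$r$ is at least~$2$. It increases the left-hand side by $r+1$, and the right-hand side by at least $8(r-1) \geq r+1$.
\end{proof}

We can now prove our inequality for intersecting $k$-graphs. It holds with equality when~$F$ consists of all crossing $k$-tuples through a fixed vertex.

\begin{lemma} \label{lem:intersecting}
Let $(r_1, \dots, r_k)$ be admissible and put $\rho := \prod_i r_i$. Let~$F$ be an intersecting $k$-partite $k$-graph with vertex classes $U_1, \dots, U_k$, where $|U_i| = r_i+1$. Then there are at most $\rho |E(F)|$ triples $(e,f,i)$ such that $e \in E(F)$, $f$ is a crossing $k$-tuple disjoint from~$e$, $i \in [k]$ and $f[e_i] \in E(F)$.
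\end{lemma}

\begin{proof}
Let~$I_i$ be the identity matrix indexed by~$U_i$, and let~$D_i$ be the matrix indexed by~$U_i$ with zeros on the diagonal and ones elsewhere. Define symmetric matrices indexed by the crossing $k$-tuples by
\begin{align*}
D &:= D_1 \otimes \dots \otimes D_k, \\
B_i &:= D_1 \otimes \dots \otimes D_{i-1} \otimes (r_i I_i) \otimes D_{i+1} \otimes \dots \otimes D_k.
\end{align*}
So the $(e,e')$ entry of~$D$ is~$1$ if $e \cap e' = \emptyset$, the $(e,e')$ entry of~$B_i$ is~$r_i$ if $e \cap e' = \{e_i\}$, and all other entries are zero.

Let~$g$ be the indicator vector of~$E(F)$. Since~$F$ is intersecting, $g^{\mathsf T} D g = 0$. Each triple $(e,f,i)$ as in the statement gives an edge $e' = f[e_i]$ with $e \cap e' = \{e_i\}$. Conversely, each such $(e,e',i)$ arises from exactly~$r_i$ triples, since~$f_i$ can be any vertex of $U_i \sm \{e_i\}$. The number of triples is therefore $\sum_i g^{\mathsf T} B_i g = g^{\mathsf T} L g$, where
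$$L := \sum_{i=1}^k B_i - (k-1) D.$$
As $g^{\mathsf T} g = |E(F)|$, it suffices to show that every eigenvalue of~$L$ is at most~$\rho$.

The matrix~$D_i$ acts as multiplication by~$r_i$ on the constant vectors in~$\mathbb{R}^{U_i}$, and by~$-1$ on the vectors whose entries sum to zero. For $S \subseteq [k]$, let~$E_S$ be the tensor product of the spaces of zero-sum vectors for $i \in S$ and the spaces of constant vectors for $i \notin S$. The whole space is the orthogonal direct sum of the spaces~$E_S$. Put $\lambda_S := \prod_{i \in S} (-1/r_i)$. On~$E_S$ the matrix~$D$ acts as~$\rho \lambda_S$, whilst~$B_i$ acts as~$\rho \lambda_S$ if $i \notin S$ and as $-r_i \rho \lambda_S$ if $i \in S$. Hence~$L$ acts on~$E_S$ as
$$\rho \lambda_S \Big( k - |S| - \sum_{i \in S} r_i - (k-1) \Big) = \rho \cdot (-1)^{|S|+1} \cdot \frac{\sum_{i \in S} (r_i+1) - 1}{\prod_{i \in S} r_i}.$$
This equals~$\rho$ if $S = \emptyset$, is negative if~$|S|$ is even and positive, and is at most~$\rho$ by Proposition~\ref{prop:numeric} if~$|S|$ is odd.
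\end{proof}

For a $k$-partite $k$-graph~$H$, let~$\Omega(H)$ be the set of pairs $(M,f)$ in which~$M$ is a maximum matching in~$H$ and~$f$ is a crossing $k$-tuple disjoint from~$V(M)$. The next lemma is the key step in all of our proofs.

\begin{lemma} \label{lem:average}
Let~$H$ be a $k$-partite $k$-graph with vertex classes $V_1, \dots, V_k$, and put $r_i := |V_i| - \nu(H)$. If $(r_1, \dots, r_k)$ is admissible, then~$\Omega(H)$ is non-empty and
$$\frac{1}{|\Omega(H)|} \sum_{(M,f) \in \Omega(H)} s_H(f) \leq \nu(H).$$
\end{lemma}

\begin{proof}
Write $\nu := \nu(H)$ and $\rho := \prod_i r_i$, and let~$\mu$ be the number of maximum matchings, so that $|\Omega(H)| = \rho \mu > 0$. If $\nu = 0$ then all degrees are zero, so assume that $\nu \geq 1$.

If $(M,f) \in \Omega(H)$ then, by maximality of~$M$, every neighbour of $f \sm \{f_i\}$ is the vertex~$e_i$ of a unique edge $e \in M$. So the sum in the statement counts the quadruples $(M,e,f,i)$ with $(M,f) \in \Omega(H)$, $e \in M$, $i \in [k]$ and $f[e_i] \in E(H)$. We group these according to the matching $M' = M \sm \{e\}$.

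For a matching~$M'$ of size $\nu-1$, let~$F_{M'}$ be the subgraph of~$H$ induced by the vertices outside~$V(M')$. It is intersecting, as~$H$ has no matching of size $\nu+1$, and its classes have sizes $r_1+1, \dots, r_k+1$. The quadruples belonging to~$M'$ correspond exactly to the triples counted by Lemma~\ref{lem:intersecting} for~$F_{M'}$. Moreover $\sum_{M'} |E(F_{M'})| = \nu \mu$, because both sides count maximum matchings with one distinguished edge. Thus
\[
\sum_{(M,f) \in \Omega(H)} s_H(f) \leq \rho \sum_{M'} |E(F_{M'})| = \rho \nu \mu = \nu |\Omega(H)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Suppose that $\nu(H) \leq n-2$. Then Lemma~\ref{lem:average} applies, and gives $(M,f) \in \Omega(H)$ with $s_H(f) \leq \nu(H)$. As~$M$ is maximum, $f$ is not an edge, so $\sigma(H) \leq \nu(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
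Form a $(k+1)$-partite $(k+1)$-graph~$H$ by adding~$[t]$ as a new vertex class and taking the edges $e \cup \{j\}$ with $e \in E(H_j)$. Matchings in~$H$ give rainbow matchings of the same size, and every crossing $(k+1)$-tuple~$f$ has $s_H(f) \geq m+q$. If $\nu(H) < m+q$, then either of our assumptions on~$t$ and~$n$ makes the sequence in Lemma~\ref{lem:average} admissible. That lemma then gives $m+q \leq \nu(H)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:perfect}} \label{sec:perfect}

The following definitions are used in this section and the next. Let~$H$ be a $k$-partite $k$-graph with vertex classes $V_1, \dots, V_k$ of size~$n$, and let~$b$ be a non-negative integer with $\delta_{[k] \sm \{1\}}(H) \geq n-b$. A \emph{row} is a crossing $(k-1)$-tuple avoiding~$V_1$, and a \emph{frame} is a set of~$n$ disjoint rows. A \emph{swap} replaces two rows $x,w$ of a frame by $x[w_i]$ and $w[x_i]$, for some $i \geq 2$; the result is again a frame.

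We regard a set~$R$ of disjoint rows as one side of a bipartite graph whose other side is~$V_1$, each row being adjacent to its neighbours in~$H$. A matching in this graph gives a matching of the same size in~$H$. For $A \subseteq V_1$, let~$N_R(A)$ be the set of rows of~$R$ with a neighbour in~$A$, and define the \emph{deficiency}
$$\df_R(A) := |A| - |N_R(A)|.$$
Say that~$A$ is \emph{small} if $|A| \leq b$. Each row has at most~$b$ non-neighbours in~$V_1$, so
\begin{equation} \label{eq:large}
N_R(A) = R \quad \text{whenever $A$ is not small.}
\end{equation}
For the same reason, a row with no neighbour in a set of~$b$ vertices of~$V_1$ is adjacent to every other vertex of~$V_1$.

A \emph{violator} of a frame~$P$ is a set $A \subseteq V_1$ with $\df_P(A) \geq 1$. Violators are non-empty, and by~\eqref{eq:large} they are small. If~$H$ has no perfect matching, then by Hall's theorem every frame has a violator.

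We begin with two propositions for the case $n \geq 2b+1$. The first limits the effect of a swap on the violators.

\begin{proposition} \label{prop:swap}
Suppose that $n \geq 2b+1$, and let~$P$ and~$P'$ be frames which differ by a swap. If~$A$ is a violator of~$P$ and~$A'$ is a violator of~$P'$, then $A \cup A'$ is small.
\end{proposition}

\begin{proof}
Let $R := P \cap P'$. Then
$$|N_R(A \cup A')| \leq (|A|-1) + (|A'|-1) \leq 2b-2 < n-2 \leq |R|,$$
and the result follows from~\eqref{eq:large}.
\end{proof}

The second proposition provides the set~$Z$ described in Section~\ref{sec:ideas}, along with the set~$T$ of rows to be held fixed. It leaves three spare rows, which is what we need in order to apply Lemma~\ref{lem:average}.

\begin{proposition} \label{prop:setup}
Suppose that $n \geq 2b+1$, and let~$P_0$ be a frame with $\max_{A \subseteq V_1} \df_{P_0}(A) = 1$. Then there are a small set $Z \subseteq V_1$ and disjoint sets $Q_0, T \subseteq P_0$ such that
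\begin{enumerate}[(a)]
\item $Z$ contains every violator of~$P_0$,
\item $|Q_0| = |Z|-1$, and~$Q_0$ can be matched into~$Z$,
\item $|T| = n-2-|Z|$ and $N_T(Z) = \emptyset$, and
\item every non-empty $B \subseteq V_1 \sm Z$ with $|N_T(B)| \leq |B|$ has $N_T(B) = T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since~$P_0$ has a violator, we have $b \geq 1$ and $n \geq 3$. We construct sets $P_0 = R_0 \supset R_1 \supset R_2 \supset R_3$ with $|R_j| = n-j$, such that $\df_{R_j}(A) \leq 1$ for every small set~$A$. Writing~$\mathcal{A}_j$ for the family of small sets~$A$ with $\df_{R_j}(A) = 1$, we will also have $\mathcal{A}_j \subseteq \mathcal{A}_{j+1}$. Note that~$\mathcal{A}_0$ is the non-empty family of violators of~$P_0$.

Suppose that~$R_j$ has been constructed for some $j \leq 2$, and let $A, A' \in \mathcal{A}_j$. Then $|N_{R_j}(A \cup A')| \leq 2b-2 < |R_j|$, so $A \cup A'$ is small by~\eqref{eq:large}. Since the size of a neighbourhood is submodular,
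$$\df_{R_j}(A \cup A') \geq \df_{R_j}(A) + \df_{R_j}(A') - \df_{R_j}(A \cap A') \geq 1.$$
So~$\mathcal{A}_j$ is closed under unions, and has a member~$Z_j$ which contains all the others. As $|N_{R_j}(Z_j)| \leq b-1 < |R_j|$, we may form~$R_{j+1}$ by deleting from~$R_j$ a row with no neighbour in~$Z_j$. This does not change the deficiency of any member of~$\mathcal{A}_j$, and raises that of any other set by at most~$1$. So~$R_{j+1}$ is as required.

Put $R := R_3$, and let~$Z$ be a maximal member of~$\mathcal{A}_3$ containing~$Z_0$; this gives~(a). Let $Q_0 := N_R(Z)$ and $T := R \sm Q_0$. Then $|Q_0| = |Z|-1$, and~(c) holds. Every $A \subseteq Z$ has $\df_R(A) \leq 1$, so~(b) follows from Hall's theorem. Finally, if~$B$ is as in~(d), then $\df_R(Z \cup B) = 1 + |B| - |N_T(B)| \geq 1$. By the maximality of~$Z$, the set $Z \cup B$ is not small. So $N_R(Z \cup B) = R$ by~\eqref{eq:large}, and hence $N_T(B) = T$.
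\end{proof}

We now combine these propositions with Lemma~\ref{lem:average}.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Set $b := \lfloor (n-1)/2 \rfloor$, so that $n \geq 2b+1$ and $\delta_{[k] \sm \{1\}}(H) \geq n-b$. Suppose for a contradiction that~$H$ has no perfect matching. By Theorem~\ref{thm:near} there is a matching of size~$n-1$. The rows of its edges, together with the one uncovered row, form a frame~$P_0$ whose maximum deficiency is~$1$. Let $Z$, $Q_0$ and~$T$ be given by Proposition~\ref{prop:setup}; the labels (a)--(d) below refer to that proposition. Note that
\begin{equation} \label{eq:T}
|T| = n-2-|Z| \geq b-1,
\end{equation}
with equality only if $n = 2b+1$ and $|Z| = b$.

\begin{claim} \label{clm:stay}
Every frame containing~$T$ has a violator which is a subset of~$Z$.
\end{claim}

This holds for~$P_0$ by~(a), and any frame containing~$T$ can be reached from~$P_0$ by swaps not involving the rows of~$T$. So if the claim fails, then there are frames $P, P' \supseteq T$ differing by a swap, such that~$P$ has a violator $A \subseteq Z$ but no subset of~$Z$ is a violator of~$P'$. Let~$A'$ be a violator of~$P'$, and put $B := A' \sm Z$. As $N_T(Z) = \emptyset$, we have
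$$|A'| > |N_{P'}(A')| \geq |N_{P'}(A' \cap Z)| + |N_T(B)| \geq |A' \cap Z| + |N_T(B)|.$$
Thus $|B| > |N_T(B)|$, so~(d) and~\eqref{eq:T} give $|B| \geq |T|+1 \geq b$. But then $|A \cup A'| \geq |A| + |B| > b$, contrary to Proposition~\ref{prop:swap}. This proves Claim~\ref{clm:stay}.

\medskip

Let~$H'$ be the subgraph of~$H$ induced by~$Z$ and the sets $V_i \sm V(T)$ for $i \geq 2$, each of which has size $|Z|+2$. The rows of a matching of size~$|Z|$ in~$H'$ would extend to a frame containing~$T$ with no violator inside~$Z$. So Claim~\ref{clm:stay} and~(b) show that $\nu(H') = |Z|-1$. Since $(1,3,\dots,3)$ is admissible, Lemma~\ref{lem:average} gives
\begin{equation} \label{eq:avg}
\frac{1}{|\Omega(H')|} \sum_{(M,f) \in \Omega(H')} s_{H'}(f) \leq |Z|-1.
\end{equation}

A \emph{configuration} consists of a maximum matching~$M$ in~$H'$, the vertex $v \in Z$ which~$M$ misses, and three disjoint rows $x,y,z$ covering the other vertices of~$H'$ which~$M$ misses. Its frame~$P$ consists of~$T$, the rows of the edges of~$M$, and $x,y,z$. We say that~$x$ \emph{escapes} if $x[w_i]$ is adjacent to~$v$ for some $w \in T$ and $i \geq 2$, and similarly for~$y$ and~$z$. The next two claims concern an arbitrary configuration.

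\begin{claim} \label{clm:rigid}
Suppose that~$x$ escapes. Then $n = 2b+1$, $|Z| = b$, $|T| = b-1$ and $N_P(\{v\}) = \emptyset$. Moreover, there is a non-empty set $B \subseteq V_1 \sm Z$ of size $b-1$ such that every row of $P \sm (T \cup \{x\})$ has neighbourhood $V_1 \sm (B \cup \{v\})$.
\end{claim}

Choose $w \in T$ and $i \geq 2$ so that $x' := x[w_i]$ is adjacent to~$v$, and let~$P'$ be obtained from~$P$ by the corresponding swap. Let $Q \subseteq P'$ consist of~$x'$ and the rows of the edges of~$M$, so that~$Q$ is perfectly matched to~$Z$. Take a violator $A \subseteq Z$ of~$P$, using Claim~\ref{clm:stay}, and a violator~$A'$ of~$P'$, and put $B := A' \sm Z$. We have $|N_Q(A')| \geq |A' \cap Z|$ and
\begin{equation} \label{eq:split}
|A'| - 1 \geq |N_Q(A')| + |N_{T \sm \{w\}}(B)| + |N_{\{y,z\}}(A')|.
\end{equation}
Hence $|N_{T \sm \{w\}}(B)| \leq |B|-1$. So~$B$ is non-empty and $|N_T(B)| \leq |B|$, and~(d) gives $N_T(B) = T$. By Proposition~\ref{prop:swap} and~\eqref{eq:T},
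$$b \geq |A \cup A'| \geq |A| + |B| \geq 1 + |T| \geq b.$$
Equality holds throughout. Thus $n = 2b+1$, $|Z| = b$, $|B| = |T| = b-1$, $|A| = 1$ and $A' \subseteq A \cup B$. The single vertex of~$A$ is adjacent to no row of~$P$, so it is not covered by~$M$, and must be~$v$.

We now know that $|N_{T \sm \{w\}}(B)| = |B|-1$, so~\eqref{eq:split} forces $N_{\{y,z\}}(A') = \emptyset$ and $|N_Q(A')| = |A' \cap Z|$. As $A' \cap Z \subseteq \{v\}$ and~$x'$ is adjacent to~$v$, the latter equation gives $N_Q(A') \subseteq \{x'\}$. Therefore no row of $P \sm (T \cup \{x\})$ has a neighbour in~$B$. These rows are not adjacent to~$v$ either. Since $|B \cup \{v\}| = b$, they are adjacent to all other vertices of~$V_1$. This proves Claim~\ref{clm:rigid}.

\begin{claim} \label{clm:x}
In the situation of Claim~\ref{clm:rigid}, the row~$x$ also has neighbourhood $V_1 \sm (B \cup \{v\})$.
\end{claim}

It suffices to show that~$y$ escapes, since Claim~\ref{clm:rigid} with the roles of~$x$ and~$y$ exchanged then shows that~$x$ and~$z$ have the same neighbourhood. The tuple $\{v\} \cup y$ is not an edge, so $s_H(\{v\} \cup y) \geq n > \deg_H(y)$. Hence there are $i \geq 2$ and $w \in P \sm \{y\}$ such that $y' := y[w_i]$ is adjacent to~$v$. Suppose that $w \notin T$. Let~$P'$ be obtained from~$P$ by the corresponding swap, and let~$A'$ be a violator of~$P'$. As~$\{v\}$ is a violator of~$P$, Proposition~\ref{prop:swap} gives $|A' \sm \{v\}| \leq b-1$.

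The $b-1$ rows of~$T$ have no neighbour in~$Z$, which has size~$b$, so they are adjacent to all of $V_1 \sm Z$. The $b+1$ rows of $P \sm (T \cup \{x\})$ are adjacent to all of $Z \sm \{v\}$. Thus every vertex of $V_1 \sm \{v\}$ is adjacent to at least $b-1$ rows of $P \sm \{y,w\}$, and so at least $|A' \sm \{v\}|$ of these rows lie in~$N_{P'}(A')$. If $v \in A'$, then~$N_{P'}(A')$ also contains~$y'$. In either case $|N_{P'}(A')| \geq |A'|$, a contradiction. So $w \in T$, which proves Claim~\ref{clm:x}.

\medskip

To finish, consider any $(M,f) \in \Omega(H')$ with $s_{H'}(f) \leq |Z|-1$. Write $f = \{v\} \cup x$ with $v \in Z$, and choose~$y$ and~$z$ to complete a configuration. As~$f$ is not an edge,
$$s_H(f) - s_{H'}(f) \geq n - |Z| + 1.$$
The neighbours of~$x$ in $V_1 \sm Z$ account for at most $n-|Z|$ of this difference. So for some $i \geq 2$ the tuple $f \sm \{f_i\}$ has a neighbour in~$V(T)$; that is, $x$ escapes. By Claim~\ref{clm:x}, $x$ is adjacent to all of $Z \sm \{v\}$, and therefore $s_{H'}(f) \geq |Z|-1$.

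It follows that no term of the sum in~\eqref{eq:avg} is less than $|Z|-1$. So every term equals $|Z|-1$, and the previous paragraph shows that~$x$ escapes in \emph{every} configuration. By~(b) and~(c) there is a configuration whose frame is~$P_0$. Applying Claims~\ref{clm:rigid} and~\ref{clm:x} to it, we obtain a non-empty set $B \subseteq V_1 \sm Z$ with $|B| = |T|$ and $N_{P_0}(B \cup \{v\}) \subseteq T$. Then $B \cup \{v\}$ is a violator of~$P_0$ which is not contained in~$Z$, contradicting~(a).
\end{proof}

\section{Proof of Theorem~\ref{thm:half}} \label{sec:half}

Throughout this section~$H$ satisfies the hypotheses of Theorem~\ref{thm:half} and has no perfect matching. We use the definitions of Section~\ref{sec:perfect} with $b := n/2$. Call a frame \emph{good} if $n-1$ of its rows can be matched into~$V_1$. A good frame exists by Theorem~\ref{thm:near}, and our first proposition determines the structure of every such frame.

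\begin{proposition} \label{prop:good}
For every good frame~$P$ there is a partition $V_1 = C \cup W$ with $|C| = |W| = b$, such that $b+1$ rows of~$P$ have neighbourhood~$W$ and the other $b-1$ have neighbourhood~$C$. Moreover, the latter $b-1$ rows all lie in a frame~$P^*$ in which $b+1$ rows have neighbourhood~$C$ and $b-1$ have neighbourhood~$W$.
\end{proposition}

\begin{proof}
Choose $x \in P$ and $v \in V_1$ so that $R := P \sm \{x\}$ is perfectly matched to $V_1 \sm \{v\}$. Then $\df_R(A) \leq 1$ for all $A \subseteq V_1$, with equality for any violator of~$P$. Let~$C$ be a maximal small set with $\df_R(C) = 1$. Then $v \in C$, and~$N_R(C)$ consists of the rows matched to $C \sm \{v\}$. Put $T := R \sm N_R(C)$ and $W := V_1 \sm C$, so $|T| = |W| \geq b$.

The tuple $\{v\} \cup (x \sm \{x_2\})$ has at least~$b$ neighbours in~$V_2$. None of them is~$x_2$, as~$H$ has no perfect matching, and at most $b-1$ lie in rows of~$N_R(C)$. So $x' := x[w_2]$ is adjacent to~$v$ for some $w \in T$. Let~$P^*$ be obtained by the swap replacing $x,w$ by~$x'$ and $w' := w[x_2]$. The set $Q := N_R(C) \cup \{x'\}$ is perfectly matched to~$C$.

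Let~$A$ be a violator of~$P^*$, and put $B := A \sm C$. Then $|N_Q(A)| \geq |A \cap C|$ and
\begin{equation} \label{eq:split2}
|A| - 1 \geq |N_Q(A)| + |N_{T \sm \{w\}}(B)| + |N_{\{w'\}}(A)|.
\end{equation}
So~$B$ is non-empty and $|N_T(B)| \leq |B|$, which gives $\df_R(C \cup B) \geq 1$. By the maximality of~$C$ the set $C \cup B$ is not small, so $N_T(B) = T$ by~\eqref{eq:large}. Thus $b \geq |A| \geq |B| \geq |T| \geq b$. It follows that $|C| = |W| = b$ and $A = B = W$, and then~\eqref{eq:split2} shows that no row of $Q \cup \{w'\}$ has a neighbour in~$W$. These $b+1$ rows therefore have neighbourhood~$C$. Similarly, the~$b$ rows of~$T$ have neighbourhood~$W$.

Finally, if~$x$ had a neighbour in~$C$, then we could match $N_R(C) \cup \{x\}$ to~$C$ and~$T$ to~$W$, giving a perfect matching. So~$x$ has neighbourhood~$W$, and both~$P$ and~$P^*$ are as described.
\end{proof}

Our second proposition spreads this structure from one frame to all rows.

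\begin{proposition} \label{prop:allrows}
There is a partition of~$V_1$ into two sets of size~$b$ such that the neighbourhood of every row is one of these two sets.
\end{proposition}

\begin{proof}
Fix the partition $\{C,W\}$ which Proposition~\ref{prop:good} gives for some good frame. Call a row a \emph{$C$-row} or a \emph{$W$-row} if its neighbourhood is~$C$ or~$W$ respectively. Call a frame \emph{standard} if it has $b+1$ rows of one of these two types and $b-1$ of the other. Standard frames exist and are good. Conversely, by Proposition~\ref{prop:good}, every good frame containing a $C$-row or a $W$-row is standard.

We show that every row lies in a standard frame. Any row can be reached from any other by changing one vertex at a time. So it suffices to consider a row~$p$ of a standard frame~$P$, and to find a standard frame containing $p' := p[q_i]$, where $q \in P \sm \{p\}$ and $i \geq 2$. Put $q' := q[p_i]$.

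Suppose first that~$p$ and~$q$ have the same type. Replacing~$P$ by~$P^*$ if necessary, we may assume that $b+1$ rows of~$P$ have this type. Then $P \sm \{p,q\}$ has $b-1$ rows of each type. If one of $p',q'$ had a neighbour in~$C$ and the other had a neighbour in~$W$, there would be a perfect matching. As both have at least $b \geq 1$ neighbours, they are both $C$-rows or both $W$-rows. So $(P \sm \{p,q\}) \cup \{p',q'\}$ is standard.

Now suppose that~$p$ and~$q$ have different types, and put $P' := (P \sm \{p,q\}) \cup \{p',q'\}$. By symmetry we may assume that $P \sm \{p,q\}$ has~$b$ rows of type~$W$ and $b-2$ of type~$C$. If~$p'$ or~$q'$ has a neighbour in~$C$, then~$P'$ is good, and hence standard. Otherwise~$P'$ has $b+2$ rows of type~$W$, including~$p'$, and $b-2$ of type~$C$. In this case choose a $W$-row $x \in P' \sm \{p'\}$ and a vertex $v \in C$. The tuple $\{v\} \cup (x \sm \{x_2\})$ has at least~$b$ neighbours in~$V_2$. None is~$x_2$, and at most $b-1$ lie in~$p'$ or in a $C$-row of~$P'$. So $x[w_2]$ is adjacent to~$v$ for some $W$-row $w \in P' \sm \{x,p'\}$. After the corresponding swap we have a frame containing~$b$ rows of type~$W$, including~$p'$, as well as $b-2$ rows of type~$C$ and a further row adjacent to~$v$. This frame is good, and hence standard.
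\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The hypotheses are symmetric in the vertex classes. So by Proposition~\ref{prop:allrows}, for each $i \in [k]$ there is a set $A_i \subseteq V_i$ of size~$b$ such that every crossing $(k-1)$-tuple avoiding~$V_i$ has neighbourhood~$A_i$ or $V_i \sm A_i$. Put $A := \bigcup_i A_i$. Changing one vertex of a crossing $k$-tuple~$e$ then changes whether~$e$ is an edge precisely when it changes the parity of $|e \cap A|$. Hence the edges are exactly the tuples~$e$ for which $|e \cap A|$ has some fixed parity. Replacing~$A_1$ by $V_1 \sm A_1$ if necessary, we may assume that this parity is even.

It remains to show that~$kb$ is odd. Any list of~$2b$ vectors in $\{0,1\}^k$, each of even weight, with exactly~$b$ ones in each coordinate, yields a perfect matching in~$H$: assign the vertices of~$A_i$ to the ones in coordinate~$i$, and those of $V_i \sm A_i$ to the zeros. If~$k$ is even, such a list is given by~$b$ copies of each of the two constant vectors. If~$k$ is odd and~$b$ is even, take $b/2$ copies of each of
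\begin{gather*}
(0,0,0,0,\dots,0), \qquad (0,1,1,0,\dots,0), \\
(1,0,1,1,\dots,1), \qquad (1,1,0,1,\dots,1),
\end{gather*}
where in each vector the last $k-3$ entries are equal. Since~$H$ has no perfect matching, both~$k$ and~$b$ are odd.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} covers every choice of parameters, but Theorem~\ref{thm:rainbow} leaves a small gap. Its conclusion can fail when $n = m+q$, as we see by taking $m=0$, $k \geq 3$ and every~$H_j$ to be the same divisibility barrier. For $n > m+q$, the only case we have not decided is $t = m+q = n-1$. Our method does not apply directly there, because Lemma~\ref{lem:intersecting} is false for $(r_1,r_2,r_3) = (1,2,2)$. Indeed, the family $\{000, 011, 101, 110\}$ gives~$20$ triples, whereas $\rho|E(F)| = 16$.

It would also be interesting to know whether Han's theorem~\cite{Han} on near-perfect matchings in general $k$-graphs holds for every number of vertices. Finally, Lemma~\ref{lem:average} averages over all maximum matchings, and we have not given an efficient procedure for finding the matchings guaranteed by Theorem~\ref{thm:main}. Can they be found in time polynomial in both~$n$ and~$k$, given an oracle which decides whether a crossing $k$-tuple is an edge?

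\end{document}
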